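\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\PSS}{\mathit{PSS}_{eq}}

\title[$S^1$-localisation by pseudocycles via Euler classes]{$S^1$-localisation by pseudocycles via Euler classes, its lift to moduli spaces, and application to powers of the Borman--Sheridan class}
\author{Claude}
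\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wilkins' \emph{localisation by pseudocycles} (LbP) for a semifree $S^1$-action on a manifold, with or without boundary: the two sides of the formula are the zero loci of two sections of one line bundle. The same observation lifts LbP to equivariant moduli spaces. As an application we reprove Seidel's conjecture on the equivariant Borman--Sheridan class and extend it to all powers of that class. The extension replaces a general formula of Wilkins, which we show to be incorrect.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Atiyah--Bott localisation \cite{AB} recovers the equivariant cohomology of an $S^1$-manifold from its fixed points, after inverting the generator $u\in H^2(BS^1)$. Wilkins \cite{W} (see also \cite[Section 8b]{W2}) found an integral version, LbP, which describes a single multiplication by $u$. He lifted it to moduli spaces of holomorphic curves and applied it to a conjecture of Seidel \cite[Conjecture 3.3]{Se}. A related argument appears in \cite{LJ}.

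The proof of LbP in \cite{W} builds a pseudocycle bordism. This involves extending a section over a second real blow-up, removing corners, bounding four kinds of limit set and orienting three kinds of boundary. For a manifold with boundary, the pieces must also be glued and smoothed.

We use instead the classical fact that the zero locus of a section of a line bundle is dual to the Euler class \cite{BT}. The class $u$ is an Euler class. One section is a coordinate function on $ES^1$, and another comes directly from the data of LbP.

For the application, we parametrise thimbles by their divisor of intersection with a fibre. This idea is taken from Pomerleano--Seidel \cite{PS}, who build on \cite{GP}. The recursion we obtain is a counterpart of Givental's quantum differential equation \cite{Gi}. Tonkonog \cite{To} related Borman--Sheridan classes to descendant invariants in a different setting.

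\subsection{Main results}

Let $A$ be a compact oriented manifold with a semifree $S^1$-action, with fixed components $F_k$ of codimension $\lambda_k>0$. Let $B=\bigsqcup B_k$ be a codimension $2$ submanifold of the space of free orbits, off which the $S^1$-bundle is trivialised, and let $C_k\subset A$ be the preimage of $B_k$. An invariant submanifold $X$ defines pseudocycles $\mu_i^X$ of dimension $\dim X+2i$ in the homotopy quotient. The main theorem is LbP, which is \cite[Theorem 3.2, Corollary 3.5]{W}.

\begin{theorem*}[\ref{thm:lbp}, \ref{cor:boundary}]
If $\partial A=\emptyset$, then for $i\ge1$, in integral equivariant homology,
\[
[\mu_{i-1}^A]=\sum_{k:\,\lambda_k=2}\epsilon(F_k)[\mu_i^{F_k}]+\sum_k n_k[\mu_i^{C_k}],
\]
where $\epsilon(F_k)=\pm1$ and $n_k\in\mathbb Z$ are the winding numbers of the trivialisation. If $A$ has a boundary on which the action is free, the same holds with each term capped off in $\partial A$.
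\end{theorem*}

The boundary case in \cite{W} also assumes that the $S^1$-bundle is trivial over $\partial B$. We do not need this.

Next, consider equivariant moduli spaces parametrised by $A$. Write $\Psi(X)$ for the count of isolated solutions whose parameter lies in $X\subset A$.

\begin{theorem*}[\ref{thm:lift}]
If the moduli spaces are regular, and Floer breaking is their only codimension one degeneration, then in equivariant symplectic cohomology
\[
u\Psi(A)=\sum_{k:\,\lambda_k=2}\epsilon(F_k)\Psi(F_k)+\sum_k n_k\Psi(C_k).
\]
\end{theorem*}

Finally, let $F\to\bC P^1$ be a Lefschetz fibration whose fibre $M$ is dual to $c_1(F)$, and put $E=F\setminus M$. Let $s\in SH^0(E)$ be the Borman--Sheridan class, and let $*^{(k)}$ be the Chern number $k$ part of the quantum product of $F$. Define $u$-linear operators on $H^*(F)[u]$ by $I_0=\mathrm{id}$ and
\begin{equation}\label{eq:I}
I_n(\alpha)=\sum_{k=1}^n\Bigl(\frac{(n-1)!}{(n-k)!}\Bigr)^2u^{2k-2}\,
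I_{n-k}\Bigl(\bigl(\alpha\cup(nu+[M])\bigr)*^{(k)}[M]\Bigr).
\end{equation}

\begin{theorem*}[\ref{thm:n}]
For all $n\geq 1$, we have $n!\,u^n(s^{\bullet n})_{eq}=\PSS\bigl(I_n(1)|_E\bigr)$.
\end{theorem*}

The cases $n=1,2$ are Seidel's conjecture.

\begin{remark}
The last two theorems depart from \cite{W}. In the lifting theorem, compactness is a hypothesis (see Remark \ref{rem:compact}), which we verify in our application. For general $n$, \cite[Theorem 5.5]{W} states a different formula, for the classes $\tilde s^{(n)}$ defined by $n$-fold tangency to $M$. Appendix \ref{app} shows that it is false as printed, and that it still fails for $n=3$ once its powers of $u$ are corrected. Theorem \ref{thm:n} is our replacement. We give no formula for $\tilde s^{(n)}$ itself when $n\ge3$.
\end{remark}

\section{Preliminaries}

\subsection{Pseudocycles}\label{sec:pseudo}

A subset of a manifold has \emph{dimension at most $d$} if it is covered by countably many smooth maps from manifolds of dimension at most $d$. A \emph{pseudocycle} is a smooth map from an oriented $d$-manifold, with precompact image, whose omega-limit set has dimension at most $d-2$. Pseudocycles up to bordism form integral homology \cite[Theorem 1.1]{Zi}.

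We need one property, which follows from the construction of the homology class in \cite[Section 1.2]{Zi}. Let $X$ be an embedded pseudocycle, and let $O$ be an open neighbourhood of its omega-limit set, with smooth boundary transverse to $X$. Then the image of $[X]$ in homology relative to $\overline O$ is the fundamental class of $X\setminus O$.

\subsection{$S^1$-actions and equivariant homology}

Let $S^1$ act on $S^\infty\subset\bC^\infty$ by scalars, and write $v=(v_0,v_1,\dots)$. For an $S^1$-space $X$, set
\[
X_{(i)}=(S^{2i+1}\times X)/S^1,\qquad H_*^{S^1}(X)=H_*(X_{(\infty)}).
\]
A complex function on $S^{2i+1}\times X$ has \emph{weight $k$} if $\phi(tv,tx)=t^k\phi(v,x)$. Such functions are the sections of $L^{\otimes k}$, where $L\to X_{(i)}$ is the pullback of the hyperplane bundle of $\bC P^i$. The Euler class of $L$ is $u$.

Let $D_{2i}=\{v\in S^{2i+1}:v_i>0\}$. For an invariant embedded pseudocycle $X\subset A$, the pseudocycle $\mu_i^X$ is the inclusion of $D_{2i}\times X=X_{(i)}\setminus X_{(i-1)}$ into $A_{(i)}$. Deleting $X_{(i-1)}\times\{0\}$ from $X_{(i)}\times[0,1]$ gives a bordism, so $[\mu_i^X]=[X_{(i)}]$.

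\subsection{Euler classes}

A continuous section $\phi$ of an oriented vector bundle over a topological manifold $X$ pulls back the Thom class to a class $e(\phi)\in H^*(X,X\setminus\phi^{-1}(0))$. Its image in $H^*(X)$ is the Euler class of the bundle.

\begin{lemma}\label{lem:wind}
Let $\chi$ be a continuous section of a complex line bundle over $X$. Suppose its zero set is a finite disjoint union of closed, cooriented, locally flat submanifolds $Z_k$ of codimension $2$, transverse to $\partial X$, and that $\chi$ winds $n_k$ times around $Z_k$. Then $e(\chi)=\sum n_k\tau(Z_k)$, where $\tau$ denotes the Thom class.
\end{lemma}

\begin{proof}
By excision and the Thom isomorphism, $H^2(X,X\setminus\bigcup Z_k)=\bigoplus H^0(Z_k)$. So a class is determined by its values on small normal discs. On such a disc, the value of $e(\chi)$ is the winding number.
\end{proof}

\section{Localisation by pseudocycles}\label{sec:lbp}

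\subsection{Closed manifolds}

Let $A$ be a closed oriented smooth $m$-manifold with a smooth $S^1$-action for which every point is free or fixed. Orient the fixed components $F_k$. Their codimensions $\lambda_k$ are even, and we assume they are positive.

The data of LbP are as in \cite{W}. Let $W$ be the real oriented blow-up of $A$ along the fixed set, so that $p:W\to W/S^1$ is a principal bundle. Let $B\subset W/S^1$ be any compact oriented submanifold of codimension $2$, meeting the boundary transversely in $\partial B$, such that $p$ has a section $\gamma$ over the complement of $B$. For each component $B_k$, let $C_k\subset A$ be the part of $p^{-1}B_k$ away from the exceptional divisors. Put
\[
Z=\bigcup_kF_k\cup\bigcup_kC_k.
\]
This is a closed invariant set. The equation $x=\theta(x)\cdot\gamma(p(x))$ defines a function $\theta:A\setminus Z\to S^1$ of weight one.

Let $n_k$ be the winding number of $\theta$ around $C_k$. Equivalently, it is the degree of $\gamma$ on a circle linking $B_k$, oriented as boundary of the exterior of $B_k$; this is the weight used in \cite{W}. If $\lambda_k=2$, let $\epsilon(F_k)=\pm1$ according as $S^1$ rotates the oriented normal planes of $F_k$ positively or negatively. Nearby orbits link $F_k$, so $\epsilon(F_k)$ is the winding number of $\theta$ around $F_k$.

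\begin{theorem}[LbP]\label{thm:lbp}
For $i\ge1$, in $H_{m+2i-2}(A_{(i)};\mathbb Z)$,
\begin{equation}\label{eq:lbp}
[\mu_{i-1}^A]=\sum_{k:\,\lambda_k=2}\epsilon(F_k)[\mu_i^{F_k}]+\sum_k n_k[\mu_i^{C_k}].
\end{equation}
\end{theorem}

\begin{proof}
We first discard a set of codimension four. If $\lambda_k=2$, the boundary component of $W/S^1$ over $F_k$ is a copy of $F_k$, and $B$ meets it in a submanifold of codimension $2$. Let $S\subset A$ be the union of these submanifolds and of the $F_k$ with $\lambda_k\ge4$. Then $S$ is a closed invariant submanifold of codimension at least $4$, and it contains each $\overline{C_k}\setminus C_k$.

Choose an invariant open tubular neighbourhood $O$ of $S$, with boundary transverse to the $F_k$ and $C_k$. Put $Y=A\setminus O$ and $d=m+2i-2$. Since $\dim S_{(i)}\le d-2$, the map
\begin{equation}\label{eq:inject}
H_d(A_{(i)})\longrightarrow H_d(A_{(i)},\overline O_{(i)})\cong H^2(Y_{(i)})
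\end{equation}
is injective; the isomorphism is excision and Lefschetz duality. By Section \ref{sec:pseudo}, it sends each class in \eqref{eq:lbp} to the Thom class of the corresponding submanifold of $Y_{(i)}$.

Now let $\rho$ be the distance to $Z$ in an invariant metric. The functions $v_i$ and $\rho\theta$ (extended by zero) are continuous and have weight one, so both are sections of $L$ over $Y_{(i)}$. The first vanishes on $Y_{(i-1)}$, with winding number one. The second vanishes on the disjoint submanifolds $(F_k\cap Y)_{(i)}$ and $(C_k\cap Y)_{(i)}$, with winding numbers $\epsilon(F_k)$ and $n_k$. By Lemma \ref{lem:wind}, the map \eqref{eq:inject} sends both sides of \eqref{eq:lbp} to $u$.
\end{proof}

\subsection{Manifolds with boundary}

Now let $A$ have a boundary $N$ on which the action is free, and keep the same data. The terms of \eqref{eq:lbp} are then classes in $H_d^{S^1}(A,N)$. A \emph{capping} of such a class is a preimage in $H_d^{S^1}(A)$.

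The classes written $[\mu_{i-1}^A\#\mu_i^{N/S^1}]$ and $[\mu_i^{C_k}\#\mu_{i+1}^{\partial B_k}]$ in \cite{W} are cappings. Indeed, they are formed by closing up $\mu_{i-1}^A$ and $\mu_i^{C_k}$ with pieces that lie in $N_{(\infty)}$, and smoothing.

\begin{corollary}[LbP with boundary]\label{cor:boundary}
For $i\ge1$, each term of \eqref{eq:lbp} has a unique capping, and the cappings satisfy \eqref{eq:lbp}.
\end{corollary}

\begin{proof}
Take $\overline O$ disjoint from $N$. The previous proof, with both homology groups in \eqref{eq:inject} taken relative to $N_{(i)}$ as well, gives \eqref{eq:lbp} in $H_d^{S^1}(A,N)$. The action on $N$ is free, so $H_j^{S^1}(N)=H_j(N/S^1)=0$ for $j\ge m-1$. As $d\ge m$, the map $H_d^{S^1}(A)\to H_d^{S^1}(A,N)$ is an isomorphism.
\end{proof}

\section{Lifting to moduli spaces}

\subsection{Equivariant moduli spaces}

We use the Borel model of the equivariant Floer complex, as in \cite[Section 4]{W}. It has generators $xu^i$, where $x$ is a periodic orbit, and differential $\delta=\sum u^j\delta_j$. The coefficient of $x$ in $\delta_jy$ counts a set $\mathcal D_j(x,y)$ of rigid Floer trajectories coupled to gradient lines in $S^\infty$. All data are $S^1$-equivariant and invariant under the shift $\sigma(v)=(0,v_0,v_1,\dots)$.

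Coefficients lie in the Novikov field $\bK$ of \cite{Se}. Counts are weighted by $q^{\mathrm{area}}$, and compactness always refers to bounded area. The next definition lists the properties of moduli spaces that we use.

\begin{definition}\label{def:system}
A \emph{moduli system} of degree $g$ over an $S^1$-manifold $A$ consists of spaces $\Mbar_i(x)$ with proper maps $\pi:\Mbar_i(x)\to A_{(i)}$, such that the following hold with $d=|x|+2i-g$.
\begin{enumerate}[label=(M\arabic*)]
\item An open subset of $\Mbar_i(x)$ is an oriented topological $d$-manifold, with interior $\cM_i(x)$ and boundary $\bigsqcup_{j,y}\mathcal D_{i-j}(x,y)\times\cM_j(y)$. On the boundary, $\pi$ is given by the second factor. We call the remaining points \emph{residual}.
\item The image of $\pi$ has dimension at most $d$. The image of the residual points has dimension at most $d-2$.
\item The shift identifies $\Mbar_{i-1}(x)$, with this structure, with the locus $v_0=0$ in $\Mbar_i(x)$. In $\cM_i(x)$, the function $v_0$ is a normal coordinate to this locus.
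\end{enumerate}
\end{definition}

\subsection{Lifting LbP}

Let $\phi$ be a section of an oriented rank $r$ bundle over an oriented $r$-manifold $X$ without boundary, with compact zero set. Its number of zeros is $\#(\phi;X)=\langle e(\phi),[X]\rangle$. This number vanishes if $X$ bounds an oriented manifold over which $\phi$ extends with compact zero set. Also $e(\phi\oplus\chi)=e(\phi)e(\chi)$. So for $\chi$ as in Lemma \ref{lem:wind},
\begin{equation}\label{eq:count}
\#(\phi\oplus\chi;X)=\sum_kn_k\,\#(\phi;Z_k)
\end{equation}
whenever the left side is defined.

Fix a moduli system $\cM$ and a complex representation $V$ of real dimension $r$. Let $\phi:S^\infty\times A\to V$ be continuous and equivariant, with compact zero set in each $A_{(i)}$. Pull it back by $\pi$ to a section over $\Mbar_i(x)$. Call $\phi$ \emph{admissible} if it has no zeros when $d<r$, and no residual zeros when $d\le r+1$. By (M2) and Sard's theorem, a generic small perturbation of $\phi$ is admissible. For admissible $\phi$ and $d=r$, the zeros form a compact subset of $\cM_i(x)$, and we set
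\[
\Psi(\cM,\phi)=\sum_{|x|+2i=g+r}\#(\phi;\cM_i(x))\,xu^i.
\]

\begin{lemma}\label{lem:psi}
\begin{enumerate}[label=(\alph*)]
\item $\Psi(\cM,\phi)$ is a cocycle, and its class is unchanged by equivariant homotopies of $\phi$ with compact zero set. In particular, the class is defined without assuming admissibility.
\item If $\chi$ has weight $k\ge1$, then $\Psi(\cM,\phi\oplus\chi)=ku\,\Psi(\cM,\phi)$ in cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $d=r+1$, the zero set is compact in the manifold of (M1). So the number of zeros on its boundary vanishes, and this number is the coefficient of $xu^i$ in $\delta\Psi$.

Given a homotopy between admissible maps, perturb it over $(0,1)$ so that it has no zeros for $d<r-1$ and no residual zeros for $d\le r$. Apply the same argument to $[0,1]\times\Mbar_i(x)$ with $d=r$. It shows that the two cocycles differ by $\delta$ of the count of zeros on the $r$-dimensional spaces $(0,1)\times\cM_j(y)$.

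(b) Take $\phi$ generic, so that $\phi\circ\sigma$ is admissible, and deform $\chi$ linearly to $v_0^k$. By (M3), $\phi\oplus v_0^k$ is admissible, and \eqref{eq:count} gives $\Psi(\cM,\phi\oplus v_0^k)=ku\,\Psi(\cM,\phi\circ\sigma)$. Finally, $\sigma$ is equivariantly homotopic to the identity, along the normalised straight line.
\end{proof}

Let $A$ be as in Section \ref{sec:lbp}. Say that $\cM$ is \emph{regular along $Z$} if its part over $Z$ is empty for $d<2$, has no residual points for $d\le3$, and for $d=2$ consists of points at which $\pi$ crosses $(Z\setminus S)_{(i)}$ transversely. Counting these points defines $\Psi(F_k)$ and $\Psi(C_k)$. Counting the points of the spaces with $d=0$ defines $\Psi(A)$; this is the case $V=0$ above.

\begin{theorem}\label{thm:lift}
If $\cM$ is regular along $Z$, then in cohomology
\[
u\Psi(A)=\sum_{k:\,\lambda_k=2}\epsilon(F_k)\Psi(F_k)+\sum_kn_k\Psi(C_k).
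\]
\end{theorem}

\begin{proof}
The weight one function $\rho\theta$ is admissible. The cocycle $\Psi(\cM,\rho\theta)$ equals the right side by \eqref{eq:count}, and represents the left side by Lemma \ref{lem:psi}(b).
\end{proof}

\begin{remark}\label{rem:compact}
In \cite[Lemma 4.2]{W}, compactness is deduced from the claim that two marked points reach the cylindrical end together only in codimension two. However, several points can leave on the same Floer cylinder, and this has codimension one. We therefore do not use that lemma. In the next section the parameter space is noncompact, and the sections themselves keep the points from escaping.
\end{remark}

\section{Application to Borman--Sheridan classes}

\subsection{Thimbles and the Borman--Sheridan class}

Let $F$, $M$ and $E$ be as in the introduction. As in \cite{Se,W}, the fibration is symplectically trivial on a neighbourhood $U=M\times\{|w|\le1\}$ of $M=\{w=0\}$. Fix a generic compatible almost complex structure $J$ of the form $J_M\oplus i$ on $U$. Our Hamiltonians rotate $w$ on $U$ with a non-integer speed $a$, the \emph{slope}, and only orbits outside $U$ are generators. The group $SH^*_{eq}(E)$ is the direct limit over slopes, so it suffices to work with one slope $a>n$.

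A \emph{thimble} is a pair $(v,h)$. Here $v\in D_{2i}$, and $h:\bC\to F$ solves the Floer equation coupled to the gradient half-line through $v$ and converges to an orbit $x$ as $z\to\infty$. The circle acts on $z$ with weight one. Fix a radial subharmonic function $\kappa$, constant near $0$ and equal to $\log|z|$ for $|z|\ge1$. We cut off the Hamiltonian term using the one-form $d^c\kappa$. Thus $h$ is $J$-holomorphic near $0$, and
\begin{equation}\label{eq:holo}
e^{a\kappa}\,(w\circ h)\ \text{ is holomorphic on }h^{-1}(U).
\end{equation}

We use the following standard analytic facts.
\begin{enumerate}[label=(F\arabic*)]
\item \emph{Spheres} \cite[Chapter 6]{MS}. Every $J$-sphere $b$ has $c_1(b)=b\cdot M\ge0$. If $c_1(b)=0$ and $b$ meets $M$, then it lies in $M$. Simple stable maps form manifolds of the expected dimension, which drops by two for each node, and their evaluation maps are transverse to $M$. Every stable map has the same image and evaluations as a simple one whose Chern number is no larger.
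\item \emph{Transversality} \cite{HS,BO,MS}. For generic Hamiltonian terms, thimbles with $h\cdot M=n$ form an oriented manifold of dimension $|x|+2i+2n$. Evaluation at distinct points is transverse to any given countable family of smooth maps. Orbits and rigid Floer trajectories miss the spheres of Chern number zero.
\item \emph{Compactness and gluing} \cite{HS}, \cite[Chapter 10]{MS}, \cite[Appendix C]{Pa}. Sequences of bounded area have Gromov--Floer convergent subsequences. Near a regular configuration, the compactified moduli space is the product of its stratum with a half-open interval for each breaking and a complex disc for each node, compatibly with orientations. If a sphere $b$ is attached by $b(\infty)=h(0)$, the glued maps satisfy $h_t(t\zeta)\to b(\zeta)$ as the disc parameter $t$ tends to $0$.
\end{enumerate}
The restrictions over $U$ do not affect (F1) and (F2). A sphere contained in $U$ lies in a fibre, where $J_M$ is generic. All other curves can be perturbed outside $U$.

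Let $\cP_n$ be the space of polynomials $z^n+c_1z^{n-1}+\dots+c_n$. Rotating the roots gives $c_j$ weight $j$. By \eqref{eq:holo}, a thimble with $h\cdot M=n$ determines $P\in\cP_n$, whose roots are the points of $h^{-1}(M)$ with their multiplicities. It depends smoothly on $h$, by the argument principle.

\begin{lemma}\label{lem:bound}
On $h^{-1}(U)$ we have $|w\circ h|\ge|P|e^{-n\kappa}\big/\sup_{\bC}\bigl(|P|e^{-n\kappa}\bigr)$.
\end{lemma}

\begin{proof}
By \eqref{eq:holo}, $\log|(w\circ h)/P|+n\kappa$ is a harmonic function minus $(a-n)\kappa$, hence superharmonic. Its minimum on the compact set $h^{-1}(U)$ is attained on the boundary, where $|w\circ h|=1$.
\end{proof}

For a pseudocycle $f$ in $F$, let $\Sigma_k(f)$ be the set of points joined to the closure of its image by a nonconstant tree of spheres of Chern number $k$. Call $f$ \emph{general} if $\Sigma_k(f)$ has dimension at most $\dim f+2k-2$ for all $k\geq 0$. By (F1), if $f$ is generic then $f$ and $f\cap M$ are general.

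Let $\cM^n(f)$ consist of thimbles with $h\cdot M=n$ and with $h(0)$ constrained to $f$. Enlarge it by allowing bubble trees, Floer trajectories in $E$, and constraints in the omega-limit set of $f$. A tree of Chern number $k$ attached at $z_0$ contributes a factor $(z-z_0)^k$ to $P$. With this convention $\pi=[v,P]$ is continuous.

\begin{lemma}\label{lem:system}
If $f$ is general, then $\cM^n(f)$ is a moduli system over $\cP_n$ of degree $\operatorname{codim}f-2n$.
\end{lemma}

\begin{proof}
Suppose $P$ converges along a sequence. The lower bound in Lemma \ref{lem:bound} then converges uniformly to a function which has finitely many zeros and a positive limit at infinity. So the limiting thimble is not contained in $M$, and everything that breaks off along the end lies in $E$. Trajectories in $E$ avoid the interior of $U$, by the maximum principle. Hence $\pi$ is proper.

The value of $\pi$ depends only on the thimble and the attaching points of the trees. By (F2), each degeneration lowers the dimension of these data, and the losses add:
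\begin{itemize}
\item Breaking off a single rigid trajectory costs $1$. Any other breaking costs at least $2$.
\item Passing to the omega-limit set of $f$ costs at least $2$.
\item A tree of Chern number $k$ at $0$ removes $2k$ dimensions and replaces $f$ by $\Sigma_k(f)$. It costs at least $2$.
\item A tree of Chern number $k$ at $z_0\ne0$ removes $2k$ dimensions, adds two for $z_0$, and confines $h(z_0)$ to a set of codimension at least $4-2k$. It costs at least $2$.
\end{itemize}
This gives (M2). Property (M1) follows from (F3), and (M3) from regularity and shift invariance.
\end{proof}

Define
\[
K_n(f)=\Psi\bigl(\cM^n(f),(c_1,\dots,c_n)\bigr)\in SH_{eq}^{\operatorname{codim}f}(E).
\]
The proofs of Lemmas \ref{lem:system} and \ref{lem:psi}(a) apply, with one more parameter, to a generic bordism of $f$ or path of Hamiltonian terms. So $K_n(f)$ depends only on the class $\alpha\in H^*(F)$ dual to $f$. We extend $K_n$ linearly over $\bK[u]$. By definition, $K_0(\alpha)=\PSS(\alpha|_E)$.

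The Borman--Sheridan class $s$ is the nonequivariant count of thimbles with $P=z$. The map $SH^0_{eq}(E)\to SH^0(E)$ is an isomorphism \cite[(3.18)]{Se}, and $y_{eq}$ denotes the preimage of $y$.

\begin{lemma}\label{lem:power}
$K_n(1)=(s^{\bullet n})_{eq}$.
\end{lemma}

\begin{proof}
It suffices to identify the $u^0$ term. This counts thimbles whose polynomial is a fixed generic $P$. Deform $\kappa$ linearly to the subharmonic function $\frac1n\kappa(P/\nu)$, and let $\nu\to0$. Near each root, the coordinate $P/\nu$ identifies the equation with that of a thimble of slope $a/n>1$. The domain therefore stretches into $n$ such thimbles and a surface with $n$ inputs and one output.

Lemma \ref{lem:bound} holds throughout, with the same proof. During the stretching it says that $h$ avoids the interior of $U$ wherever $|P|\ge\nu$, because $\kappa\geq\log|z|$. The roots are simple, so a bubble tree either has Chern number zero, or has Chern number one and sits at a root. Both occur in codimension two. So the rigid limits consist of $n$ thimbles counted by $s$ and a curve in $E$ counted by the $n$-fold product. Gluing identifies the two counts in cohomology.
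\end{proof}

\subsection{A recursion}

We now compute the zero locus of the constant term of $P$.

\begin{proposition}\label{prop:rec}
For $n\ge1$ put
\[
R_n(\alpha)=\sum_{k=1}^n\frac{(n-1)!}{(n-k)!}\,u^{k-1}K_{n-k}\bigl(\alpha*^{(k)}[M]\bigr).
\]
Then $nu\,K_n(\alpha)=R_n\bigl(\alpha\cup(nu+[M])\bigr)$.
\end{proposition}

\begin{proof}
Represent $\alpha$ by a generic pseudocycle $f$. For $k\ge1$, consider simple spheres $b$ of Chern number $k$, modulo $\bC^*$, with $b(0)$ constrained to $f$ and with $b(0),b(\infty)\notin M$. Let $f^{(k)}$ be evaluation at $\infty$. It has dimension $\dim f+2k-2$, and by (F1) all other trees contribute to $\Sigma_k(f)$ in dimension at most $\dim f+2k-4$. So $f^{(k)}$ is a $q$-weighted sum of pseudocycles. The same bound, applied to concatenated trees, shows that they are general. By the divisor axiom,
\begin{equation}\label{eq:divisor}
k\,[f^{(k)}]=\alpha*^{(k)}[M].
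\end{equation}

Using (F3), add the nodal curves $\cM^{n-k}(f^{(k)})$ to the manifold part of $\cM^n(f)$. They have codimension two, so generic counts do not change.

The function $c_n=P(0)$ vanishes exactly when $h(0)\in M$ or there is a tree of positive Chern number at $0$. On the manifold part, its zero set is
\begin{equation}\label{eq:zeros}
\cM^n(f\cap M)\sqcup\bigsqcup_{k=1}^n\cM^{n-k}(f^{(k)}).
\end{equation}
Near the first piece, $c_n$ is $w(h(0))$ times a nonvanishing continuous function, so it winds once. Near $\cM^{n-k}(f^{(k)})$, let $\zeta_1,\dots,\zeta_k\in\bC^*$ be the points of $b^{-1}(M)$, with multiplicity. Then $k$ roots of $P$ have the form $t(\zeta_j+o(1))$, and the others have nonzero limits. So $c_n/t^k$ has a nonzero limit, and $c_n$ winds $k$ times.

The residual zeros of $c_n$ have image of dimension at most $d-4$, by the count in Lemma \ref{lem:system}. Indeed, a tree at $0$ of Chern number $k\ge1$ which is not counted by $f^{(k)}$ costs at least $4$. A tree of Chern number zero through $h(0)\in M$ lies in $M$, so its constraint lies in $M$ too. Thus every other residual zero is a configuration as in \eqref{eq:zeros} with further degenerations costing at least $2$.

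It follows that $\phi\oplus c_n$ is admissible when $\phi$ is a generic perturbation of $(c_1,\dots,c_{n-1})$. By \eqref{eq:count},
\[
K_n(\alpha)=\Theta(f)+\sum_{k=1}^nk\,\Psi\bigl(\cM^{n-k}(f^{(k)}),\phi\bigr),
\qquad \Theta(f):=\Psi\bigl(\cM^n(f\cap M),\phi\bigr),
\]
where $\cM^n(f\cap M)$ is viewed as a system over $\{c_n=0\}$. In the $k$th summand, $P$ is $z^k$ times the polynomial of the thimble. So $c_1,\dots,c_{n-k}$ are the functions that define $K_{n-k}$, and the remaining components have weights $n-k+1,\dots,n-1$. Lemma \ref{lem:psi}(b) and \eqref{eq:divisor} now give
\begin{equation}\label{eq:half}
K_n(\alpha)=\Theta(f)+R_n(\alpha).
\end{equation}

Lemma \ref{lem:psi}(b), applied to $c_n$, also gives $nu\,\Theta(f)=K_n(\alpha\cup[M])$. The class $\alpha\cup[M]$ has a generic representative close to another fibre, hence disjoint from $M$. For this representative $\Theta$ vanishes, so $K_n(\alpha\cup[M])=R_n(\alpha\cup[M])$. Multiplying \eqref{eq:half} by $nu$ finishes the proof.
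\end{proof}

\subsection{The cases $n=1$ and $n=2$}

Let $z^{(k)}\in H^{4-2k}(F;\bK)$ be the one-pointed Gromov--Witten invariants of Chern number $k$. The unit and divisor axioms give $1*^{(k)}[M]=0$ and $[M]*^{(k)}[M]=k^2z^{(k)}$ for $k\ge1$.

\begin{corollary}[Seidel's conjecture]\label{cor:seidel}
In $SH^*_{eq}(E)$,
\begin{align*}
u\,s_{eq}&=\PSS(z^{(1)}|_E),\\
2u^2(s\bullet s)_{eq}&=\PSS\Bigl(\bigl((z^{(1)}\cup(u+[M]))*^{(1)}[M]+4u^2z^{(2)}\bigr)\big|_E\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
Proposition \ref{prop:rec} gives $uK_1(1)=K_0(z^{(1)})$ and $2uK_2(1)=K_1(z^{(1)})+4uK_0(z^{(2)})$. Multiply the second equation by $u$, apply the proposition to $uK_1(z^{(1)})$, and use Lemma \ref{lem:power}.
\end{proof}

By the WDVV relation \cite[(3.14)]{Se}, the classes $(z^{(1)}\cup[M])*^{(1)}[M]$ and $z^{(1)}*^{(0)}z^{(1)}$ agree on $E$. This gives the form in \cite[Conjecture 3.3]{Se}. The identity $s\bullet s=\tilde s^{(2)}+2z^{(2)}\cdot1$ of \cite[(3.22)]{Se} gives the form in \cite{W}:
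\begin{equation}\label{eq:two}
2u^2\tilde s^{(2)}_{eq}=\PSS\Bigl(\bigl((z^{(1)}\cup(u+[M]))*^{(1)}[M]\bigr)\big|_E\Bigr).
\end{equation}

\subsection{General $n$}

\begin{theorem}\label{thm:n}
For all $n\geq 0$ and $\alpha\in H^*(F;\bK)$, we have $n!\,u^nK_n(\alpha)=\PSS(I_n(\alpha)|_E)$. In particular,
\[
n!\,u^n(s^{\bullet n})_{eq}=\PSS\bigl(I_n(1)|_E\bigr).
\]
\end{theorem}

\begin{proof}
The case $n=0$ holds by definition. Multiplying Proposition \ref{prop:rec} by $(n-1)!\,u^{n-1}$ shows that the maps $n!\,u^nK_n$ satisfy the recursion \eqref{eq:I}. Induction gives the first claim, and Lemma \ref{lem:power} gives the second.
\end{proof}

\appendix

\section{The formula for tangency classes}\label{app}

Write $\clubsuit(\alpha)=(\alpha\cup[M])*^{(1)}[M]$. The statement of \cite[Theorem 5.5]{W} is that, for certain Gromov--Witten classes $\xi^j$, the element
\[
n!\Bigl(u^n\tilde s^{(n)}_{eq}+\PSS\Bigl(\sum_{j=2}^{n-1}u^{2n-j-1}\xi^j\Bigr)\Bigr)
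\]
is the image under $\PSS$ of the restriction to $E$ of
\begin{equation}\label{eq:W}
\sum_{j=1}^{n-1}((n-j-1)!)^2\,u^{2(n-j)-1}\Bigl(\clubsuit^{j-1}(z^{(1)})\cup((n-j)u+[M])\Bigr)*^{(n-j)}[M].
\end{equation}
The two sides have degrees $2n$ and $2n+2$. For $n=1$ the statement reads $us_{eq}=0$, which fails in the example below. Lowering the exponent of $u$ in \eqref{eq:W} by one repairs the degrees, and gives \eqref{eq:two} for $n=2$.

\begin{proposition}
With the exponent lowered, the formula fails for $n=3$ on a rational elliptic surface.
\end{proposition}

\begin{proof}
Let $F$ be $\bC P^2$ blown up at the base points of a generic cubic pencil. Give the line class $\mathsf h$ area $1$, and give the exceptional classes $\mathsf e_j$ small areas $\omega_1<\dots<\omega_9$ with $6\omega_3<\omega_4$. Put
\[
T(\alpha)=\alpha*^{(1)}[M],\qquad \eta=(z^{(1)}\cup[M])*^{(2)}[M].
\]

The map $\PSS$ becomes an isomorphism after inverting $u$; this is the localisation theorem of Albers--Cieliebak--Frauenfelder and Zhao, in the form \cite[(3.3)]{Se}. For $y\in SH^0(E)$, let $\ell(y)\in H^2(E;\bK)$ be the coefficient of $u^{-1}$ in $\PSS^{-1}(y_{eq})$. By Theorem \ref{thm:n}, on $E$,
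\begin{gather*}
\ell(1)=0,\qquad \ell(s)=T[M],\qquad 2\ell(s^{\bullet2})=T^2[M],\\
6\ell(s^{\bullet3})=2T^3[M]+\eta+16z^{(2)}T[M].
\end{gather*}
Since $\xi^2$ has degree zero, the formula in question would give $6\ell(\tilde s^{(3)})=\eta$.

The five classes $1,s,s^{\bullet2},s^{\bullet3},\tilde s^{(3)}$ are all defined at a slope $a\in(3,4)$. At that slope, the usual Morse--Bott Hamiltonian gives a complex generated by Morse cochains of $E$ and of three copies of $S^1\times M$ (compare \cite[Lemma 5.4]{Se2}). There are no degree shifts, because $c_1(F)=[M]$. So we may take just four generators in degree zero and none below. As $1\neq0$ lies in the kernel of $\ell$, the classes $T[M],T^2[M],T^3[M],\eta$ would be linearly dependent on $E$, that is, modulo $[M]$.

They are not. Apart from the $\mathsf e_j$, a class with a nonzero invariant of Chern number $1$ or $2$ has the form $d\mathsf h-\sum m_j\mathsf e_j$, with $d\ge1$, $m_j\ge0$ and $\sum m_j<3d$, by positivity of intersections. Its area is at least $d(1-3\omega_9)$. Hence
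\[
T^r[M]=(-1)^{r-1}\sum_{j=1}^3q^{r\omega_j}\mathsf e_j+O(q^{\omega_4}),
\]
and $\eta$ is a nonzero multiple of $\mathsf h-\mathsf e_9+(\text{positive powers of }q)$. The classes $\mathsf e_1,\mathsf e_2,\mathsf e_3,\mathsf h-\mathsf e_9$ are independent modulo $[M]$, so they extend to a basis of the quotient. After normalising $\eta$, the corresponding $4\times4$ minor has the same leading term, up to sign, as the Vandermonde determinant $\det(q^{r\omega_j})$. Indeed, that determinant has valuation $3\omega_1+2\omega_2+\omega_3<\omega_4$. So the minor is nonzero.
\end{proof}

\end{document}
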